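\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1.15in]{geometry}
\usepackage{mathtools,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[round]{natbib}
\usepackage[colorlinks=true]{hyperref}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\ri}{ri}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Prob}{\mathbb P}
\newcommand{\Law}{\mathcal L}
\newcommand{\ee}{\mathrm e}
\newcommand{\eps}{\varepsilon}
\newcommand{\st}{\succeq_{\mathrm{st}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
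\numberwithin{equation}{section}

\begin{document}
\title{Multidimensional Risk Made General}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Which scores for a random vector depend only on its law, respect stochastic dominance, and add across independent risks? The known answer covers bounded risks in \(\R^d\), ordered by a pointed cone with an interior point. I answer the question for risks with all exponential moments in an arbitrary Banach space, ordered by any closed convex cone with closed span. The representation is of L\'evy--Khintchine type and is unique. For bounded risks in \(\R^d\), I remove all restrictions on the closed convex cone, in both the representation and its background-risk counterpart, and I determine exactly what is identified in the known case. Examples show that the first result can fail without a closed span, and the second without finite dimension.
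\end{abstract}

\section{Introduction}

In this paper, I classify the ways of scoring a random vector that are law-invariant, monotone in stochastic dominance, and additive across independent risks. \citet{W26a} calls these \emph{additive certainty functionals} and proves that each is a mixture
\begin{equation}\label{eq:old}
\Phi(X)=\int K_a(q\cdot X)\,dm(a,q),\qquad K_a(Z)=\frac1a\log\E\ee^{aZ},
\end{equation}
of entropic certainty equivalents of positive projections.\footnote{As usual, \(K_0\) is the mean, and \(K_{+\infty}\) and \(K_{-\infty}\) are the essential supremum and infimum.} His theorem asks three things of the environment. There are finitely many dimensions, risks are bounded, and the cone of improvements is pointed and has an interior point, the numeraire. He also observes that \(m\) need not be unique, but does not determine how much of it is identified.

Each requirement excludes something ordinary. An infinite payoff stream has infinitely many dimensions. A normal return is unbounded. And there is no interior point if some attribute is not ranked at all.

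The last exclusion hides new behavior. Let the first coordinate be money and the second the weather, and let only additions of money count as improvements. For a fair coin \(\xi\in\{0,1\}\), compare
\[
X=(\xi,\xi)\qquad\text{and}\qquad Y=(1-\xi,\xi).
\]
The marginals agree, so scoring money and weather separately cannot tell these risks apart. Yet \(Z\mapsto\E[Z_1\ee^{sZ_2}]/\E[\ee^{sZ_2}]\) is monotone and additive, and it strictly prefers \(X\) when \(s>0\). The unranked attribute changes the probabilities with which the ranked one is evaluated. I show that such exponential tilting is the only way in which the two can interact.

My first result, Theorem \ref{thm:main}, drops all three requirements at once. It applies to risks with all exponential moments in any Banach space, ordered by any closed convex cone whose span is closed. That includes every closed convex cone in \(\R^d\) and the positive cone of every Banach lattice. When the cone spans the space, the result reads
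\[
\Phi(X)=b\cdot\E X+\int\sgn(t)\log\E\ee^{t\cdot X}\,\nu(dt),
\]
where \(b\) is a positive valuation and \(\nu\) is a possibly infinite measure on a bounded set of positive and negative valuations. Both are unique.

My second result, Theorem \ref{thm:bounded}, returns to bounded risks in \(\R^d\) and allows every closed convex cone. It contains Whitmeyer's theorem and settles identification in his setting. It rests on Theorem \ref{thm:cat}, which says when a bounded background risk can turn a comparison into stochastic dominance.

Two hypotheses remain: a closed span in the first result and finite dimension in the second. I show that the stated conclusions can fail without them.

\smallskip
\noindent\textbf{Roadmap.} \S\ref{sec:prelim} sets up the problem and \S\ref{sec:rep} states the representations. \S\ref{sec:robust} treats background risk, \S\ref{sec:limits} gives the counterexamples, and \S\ref{sec:apps} has two applications. Proofs not given in the text are in Appendix \ref{app}.

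\subsection{Related literature}

Besides \citet{W26a}, the closest work is \citet{MPST}, who characterize monotone additive statistics of real random variables, both bounded and with a finite moment generating function. Their two representation theorems are one-dimensional cases of Theorems \ref{thm:bounded} and \ref{thm:main}. Entropic mixtures appear earlier, under a stronger monotonicity axiom, in \citet{GKLT}, and pricing by an exponential tilt in another variable goes back to \citet{Buhlmann}. \citet{FMT} and \citet{W26b} study heavier tails on the line. Lemma \ref{lem:small} adapts their idea of combining many small risks into one that would have infinite value.

The background-risk comparison is due to \citet{AN} and \citet{MPST} on the line, and to \citet{Fritz24} for compactly supported laws on ordered groups with an order unit. Whitmeyer's proof relies on Fritz's theorem. That theorem does not cover cones without interior or unbounded risks, and I do not use it. The idea of studying ratios of measures through their homomorphisms does come from \citet{Fritz21}; \citet{Haapasalo} derives integral representations in that framework, assuming a power universal element. My passage from a profile order to a measure in Appendix \ref{app:bounded} is the argument of \citet{MPST} and \citet{W26a}.

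The algebraic tool I use is the Archimedean representation theorem of \citet{Krivine}. Lemma \ref{lem:polya} is an analog for measures of the positivity theorems of \citet{Polya} and \citet{Handelman} for polynomials, and the local-to-global argument that follows it is in the spirit of \citet{BSS}.

\section{Preliminaries: Risks, Orders, and Valuations}\label{sec:prelim}

Let \(V\) be a real Banach space and \(C\subseteq V\) a closed convex cone of improvements. It need not be pointed or have an interior point. Its span is \(V_0\coloneqq C-C\). I write \(t\cdot x\) for the pairing of \(V^*\) with \(V\), and set
\[
C^*\coloneqq\{t\colon t\cdot c\ge0\text{ for all }c\in C\},\qquad C^\perp\coloneqq C^*\cap(-C^*).
\]
The valuations in \(C^\perp\) see only what is unranked. Let \(\sgn(t)\) be \(1\) on \(C^*\setminus C^\perp\) and \(-1\) on \((-C^*)\setminus C^\perp\). The ball \(B_R\coloneqq\{t\in V^*\colon\|t\|\le R\}\) always carries its compact weak\(^*\) topology. A Radon measure is a locally finite Borel measure that is inner regular with respect to compact sets.

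A risk is a strongly measurable \(V\)-valued random variable, so its law \(\Law(X)\) is Radon and has separable support. Let \(L^\infty(V)\) be the bounded risks, and let \(L_M(V)\) be those with \(\E\ee^{z\|X\|}<\infty\) for every \(z>0\). Write
\[
\Lambda_X(t)\coloneqq\log\E\ee^{t\cdot X}.
\]
Say that \(X\st Y\) if \(\Prob(X\in U)\ge\Prob(Y\in U)\) for every closed set \(U\) with \(U+C\subseteq U\). By Strassen's theorem, this holds if and only if the two laws have a coupling with \(X-Y\in C\) \citep{Strassen}. The probability space is rich enough to carry the copies and couplings used below.

\begin{definition}
A real functional \(\Phi\) on \(L^\infty(V)\) or \(L_M(V)\) is \emph{additive} if it depends only on laws and \(\Phi(X+Y)=\Phi(X)+\Phi(Y)\) for independent \(X,Y\). It is an \emph{additive certainty functional (ACF)} if, in addition, \(X\st Y\) implies \(\Phi(X)\ge\Phi(Y)\).
\end{definition}

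If \(V_0\) is closed, a theorem of \citet{dJM} supplies a constant \(k\) and continuous maps \(w\mapsto w^\pm\) from \(V_0\) to \(C\) such that
\begin{equation}\label{eq:ando}
w=w^+-w^-,\qquad\|w^+\|+\|w^-\|\le k\|w\|.
\end{equation}

\subsection{The parameters of the representation}

Let \(T_R\coloneqq\bigl(B_R\cap(C^*\cup-C^*)\bigr)\setminus C^\perp\), a locally compact space.

\begin{definition}
A \emph{spectral pair} \((\nu,\eta)\) consists, for some \(R<\infty\), of
\begin{enumerate}[label=(\roman*),noitemsep]
\item a positive Radon measure \(\nu\) on \(T_R\) with \(\int|t\cdot c|\,\nu(dt)<\infty\) for all \(c\in C\);
\item a linear map \(w\mapsto\eta_w\) from \(V_0\) to the finite signed Radon measures on \(B_R\cap C^\perp\), with \(\eta_c\ge0\) for all \(c\in C\).
\end{enumerate}
Enlarging \(R\) and extending by zero gives the same pair. For \(X\in L_M(V)\) and \(W\in L_M(V_0)\), set
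\[
\Delta(X,W)\coloneqq\int\sgn(t)\bigl(\Lambda_{X+W}(t)-\Lambda_X(t)\bigr)\,\nu(dt)+\E\int\ee^{s\cdot X-\Lambda_X(s)}\,\eta_W(ds).
\]
\end{definition}

Think of \(\Delta(X,W)\) as the value of adding \(W\), which may be correlated with \(X\), to the position \(X\). The first term collects entropic evaluations, risk-seeking on \(C^*\) and risk-averse on \(-C^*\). The second collects expectations of \(W\) under probabilities tilted by the unranked part of \(X\).

\begin{lemma}\label{lem:pair}
Let \(V_0\) be closed and \((\nu,\eta)\) a spectral pair. Then \(\eta\) is bounded and \(\Delta\) converges absolutely. Moreover, \(\Delta\) is additive across independent pairs \((X,W)\), is nonnegative when \(W\in C\), and satisfies
\begin{equation}\label{eq:cocycle}
\Delta(X,W+W')=\Delta(X,W)+\Delta(X+W,W').
\end{equation}
\end{lemma}

\section{The Main Representations}\label{sec:rep}

\subsection{Unbounded risks in any dimension}

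Monotonicity says nothing about how a functional treats the unranked part of a risk by itself. I therefore describe how the functional responds to changes in \(V_0\).

\begin{theorem}\label{thm:main}
Let \(V\) be a Banach space and \(C\) a closed convex cone with closed span \(V_0\). An additive \(\Phi\colon L_M(V)\to\R\) is an ACF if and only if there is a spectral pair such that
\begin{equation}\label{eq:main}
\Phi(X+W)-\Phi(X)=\Delta(X,W)\qquad\text{for all }X\in L_M(V),\ W\in L_M(V_0).
\end{equation}
The pair is unique.

If \(V=V_0\oplus N\) for a closed subspace \(N\), write \(X=X_0+X_N\) accordingly. Then the ACFs are exactly the functionals \(\Psi(X_N)+\Delta(X_N,X_0)\), where \(\Psi\) is any additive functional on \(L_M(N)\) and \((\nu,\eta)\) is any spectral pair.
\end{theorem}

No continuity is assumed. Both the continuity of the increments and the bound \(R\) on risk sensitivity follow from the requirement that \(\Phi\) be finite. When every attribute is ranked, the formula simplifies.

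\begin{corollary}\label{cor:gen}
\begin{enumerate}[label=(\roman*)]
\item If \(C-C=V\), the ACFs on \(L_M(V)\) are exactly
\[
\Phi(X)=b\cdot\E X+\int\sgn(t)\Lambda_X(t)\,\nu(dt),
\]
with \(b\in C^*\) and \(\nu\) as in a spectral pair. Both are unique.
\item If \(e\) is an interior point of \(C\), let \(Q\coloneqq\{q\in C^*\colon q\cdot e=1\}\). The ACFs on \(L_M(V)\) are exactly the mixtures \eqref{eq:old} with \(m\) a compactly supported positive Radon measure on \(\R\times Q\). The functional determines \(m\) on \(\{a\ne0\}\) and the vector \(\int_{\{a=0\}}q\,dm\), and nothing more.
\end{enumerate}
\end{corollary}

\begin{proof}
In (i), \(C^\perp=\{0\}\), so \(\eta_w=(b\cdot w)\delta_0\) with \(b\in C^*\). In (ii), \(Q\) is weak\(^*\) compact and \((a,q)\mapsto aq\) is a homeomorphism from \((\R\setminus\{0\})\times Q\) onto \((C^*\cup-C^*)\setminus\{0\}\). Since \(\sgn(aq)\Lambda_X(aq)=|a|K_a(q\cdot X)\), the two descriptions correspond through \(m=|a|\nu\) on \(\{a\neq0\}\) and \(b=\int_{\{a=0\}}q\,dm\).
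\end{proof}

\subsection{Bounded risks and arbitrary cones}

Now let \(V=\R^d\), identified with its dual. Let \(N=C^\perp\) be the orthogonal complement of \(V_0\), and fix \(e\) in the relative interior \(\ri C\). Put
\[
Q\coloneqq\{q\in C^*\cap V_0\colon q\cdot e=1\},\qquad\Theta\coloneqq\R\times Q\times N.
\]
The set \(Q\) is compact, and it is empty only when \(C\) is a subspace. The \emph{tilted profile} of a bounded risk is
\[
\kappa_X(a,q,s)\coloneqq\frac{\Lambda_X(aq+s)-\Lambda_X(s)}{a},
\]
extended to \(a=0\) by continuity. This is \(K_a(q\cdot X)\), computed after reweighting the states by \(\ee^{s\cdot X}\). It is a bounded function on \(\Theta\).

\begin{theorem}\label{thm:bounded}
Let \(C\) be any closed convex cone in \(\R^d\). The ACFs on \(L^\infty(\R^d)\) are exactly the functionals
\[
\Phi(X)=\Psi(X_N)+\int_\Theta\kappa_X\,dm,
\]
where \(\Psi\) is additive on \(L^\infty(N)\) and \(m\) is a finite, positive, finitely additive measure on \(\Theta\).

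If \(C\) has an interior point, they are exactly the mixtures \eqref{eq:old} with \(m\) a finite positive Borel measure on \([-\infty,+\infty]\times Q\). Two such measures represent the same ACF if and only if they agree on \(\{a\ne0\}\), including \(a=\pm\infty\), and have the same \(\int_{\{a=0\}}q\,dm\).
\end{theorem}

The existence statement in the second paragraph is the main theorem of \citet{W26a}. The uniqueness statement says that the redundancy he notes at \(a=0\) is the only one.

Finite additivity in the first paragraph records limits at infinity, and it cannot be avoided. In the money-and-weather example, take the limit of \(\E[Z_1\ee^{sZ_2}]/\E[\ee^{sZ_2}]\) along an ultrafilter as \(s\to+\infty\). This ACF vanishes on \(N\)-valued risks. It gives value one to the risk that equals \((1,1)\) with probability \(p>0\) and \(0\) otherwise. The profiles of these risks are uniformly bounded and tend to zero pointwise as \(p\to0\), so no countably additive \(m\) on \(\Theta\) will do.

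\subsection{Proof sketch}

An additive functional extends to ratios of Laplace transforms, by giving a ratio the difference of the two values. The suitably bounded ratios form a ring, which can be viewed as a dense set of continuous functions on a compact space \(\Omega\). This space contains \(V^*\) and may contain other points.

Fix one stochastic improvement. Applying it with different weights gives a positive linear functional on the ring, hence a measure on \(\Omega\). On \(L_M(V)\), this measure must sit on a ball of \(V^*\), because mass anywhere else would let very small risks have very large values. Convolution is commutative, so the measures attached to different improvements are proportional. They assemble into \(\nu\) off \(C^\perp\) and leave \(\eta\) on \(C^\perp\).

For bounded risks, mass can sit at infinity, and I instead construct a background risk. The key is that \(V^*\) is dense in \(\Omega\) when \(V=\R^d\). The desired dominance then reduces to a linear equation with a positivity constraint. I solve it at each point of \(\Omega\) and glue the solutions.

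\section{When Does Background Risk Settle a Comparison?}\label{sec:robust}

\begin{theorem}\label{thm:cat}
Let \(C\) be any closed convex cone in \(\R^d\), and let \(e\in\ri C\). For \(X,Y\in L^\infty(\R^d)\), the following are equivalent:
\begin{enumerate}[label=(\roman*),noitemsep]
\item \(\Phi(X)\ge\Phi(Y)\) for every ACF \(\Phi\) on \(L^\infty(\R^d)\);
\item \(\Lambda_X\ge\Lambda_Y\) on \(C^*\) and \(\Lambda_X\le\Lambda_Y\) on \(-C^*\);
\item for every \(\eps>0\), there is a bounded \(Z\), independent of \((X,Y)\), such that \(X+\eps e+Z\st Y+Z\).
\end{enumerate}
\end{theorem}

For cones with interior, this follows from \citet{Fritz24}, as \citet{W26a} shows. Without interior, the conclusion is more rigid than it may look. The bonus \(\eps e\) gives no room in the unranked directions, so \(X+\eps e+Z\) must dominate \(Y+Z\) conditionally on almost every value of the unranked attributes.

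\section{Can the Remaining Hypotheses Go?}\label{sec:limits}

For an arbitrary closed convex cone, Proposition \ref{prop:general} still gives the entropic term of \(\Delta\), together with a remainder carried by \(C^\perp\). Closedness of the span is used only to write that remainder as a tilted expectation. Without it, that step can fail.

\begin{proposition}
There are a closed convex cone in \(\ell^2\) and an ACF on \(L_M(\ell^2)\) for which no spectral pair satisfies \eqref{eq:main}, even for \(C\)-valued \(W\).
\end{proposition}

\begin{proof}
Map a finite signed measure \(\sigma\) on \([0,1]\) to \(j(\sigma)=(2^{-n}\int u^n\,d\sigma)_{n\ge0}\in\ell^2\). The map is injective. The image \(C\) of the positive measures is closed by weak compactness, and \(C^\perp=\{0\}\). Let \(b(j(\sigma))\) be the total signed mass of the atoms of \(\sigma\), and extend \(b\) algebraically to a linear functional on \(\ell^2\). Then \(\Phi(X)=b(\E X)\) is an ACF.

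If \eqref{eq:main} held, the Poisson identity \eqref{eq:poisson} below would force \(\nu=0\) and \(\eta_c=b(c)\delta_0\). For \(W=j(\delta_U)\) with \(U\) uniform, this gives \(\Phi(W)=\E\,b(W)=1\). But \(\E W\) is the image of Lebesgue measure, so \(\Phi(W)=0\).
\end{proof}

For bounded risks, infinite dimension causes trouble even when there is a numeraire.

\begin{proposition}
Let \(V=\ell^\infty\), with its usual cone and \(e=(1,1,\ldots)\). There are an ACF \(\Phi\) on \(L^\infty(V)\) and bounded \(X,Y\) such that \(K_a(q\cdot X)\ge K_a(q\cdot Y)\) for every \(a\) and every \(q\in C^*\) with \(q\cdot e=1\), yet \(\Phi(X)<\Phi(Y)\).
\end{proposition}

\begin{proof}
Index the coordinates by pairs \((n,S)\), where \(n\ge2\) and \(S\) is an \(n\)-element subset of \(\{1,\ldots,n^2\}\). Let \(u_n\) be the indicator of the coordinates with first entry \(n\). Let \(v_{n,i}\) be the indicator of those among them with \(i\notin S\). The average of \(v_{n,i}\) over \(i\le n^2\) is \((1-1/n)u_n\).

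Draw \(n\) with probability \(2^{1-n}\), then \(i\) uniformly, and set \(X=v_{n,i}\). Toss an independent fair coin, and let \(Y\) be \((1-1/n)u_n\) on heads and \(-e\) on tails. For \(a\ge0\), the claimed inequality follows from \(Y\le\E[X\mid n]\) and Jensen's inequality. For \(a\le0\), we have \(K_a(q\cdot Y)\le\E[q\cdot Y]\le0\le K_a(q\cdot X)\).

Consider the sets \(\{(n,S)\colon n\ge k,\ i_n\in S\}\), for all \(k\) and all sequences with \(i_n\le n^2\). Any finitely many of them intersect, so some ultrafilter \(\mathcal U\) contains them all. Define
\[
\Phi(Z)\coloneqq\sup\Bigl\{\lim_{(n,S)\to\mathcal U}z^n(n,S)\colon z^2,z^3,\ldots\in\supp\Law(Z)\Bigr\}.
\]
The support of an independent sum is the closure of the sum of the supports, so \(\Phi\) is additive. If \(Z\st Z'\) and \(\eps>0\), every support point \(z'\) of \(Z'\) satisfies \(z'\le z+\eps e\) for some support point \(z\) of \(Z\). So \(\Phi\) is monotone.

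A support point \(z^n\) of \(X\) either vanishes at all coordinates \((n,S)\) or equals some \(v_{n,i_n}\). Hence \(\Phi(X)=0\). Taking \(z^n=(1-1/n)u_n\) gives \(\Phi(Y)=1\).
\end{proof}

No mixture of the form \eqref{eq:old}, even a finitely additive one, represents this \(\Phi\). So Theorems \ref{thm:bounded} and \ref{thm:cat} both fail in \(\ell^\infty\), although Theorem \ref{thm:main} holds there. I do not classify the ACFs on bounded risks in infinite dimension.

\section{Two Applications}\label{sec:apps}

\subsection{Infinite streams}

Let \(V=\ell^p\), \(1\le p<\infty\), with coordinates indexed by dates. The positive cone spans \(V\) but has no interior. By Corollary \ref{cor:gen}(i), every ACF on \(L_M(\ell^p)\) is built from an expected present value and entropic evaluations of present values. A valuation \(t\) is a discount sequence scaled by a risk sensitivity.

The measure \(\nu\) can be infinite. On \(\ell^1\), a unit mass at each negative coordinate functional gives the time-separable criterion \(\sum_nK_{-1}(X_n)\). Gaussian streams belong to \(L_M\) by Fernique's theorem, and on them every ACF has the mean-variance form
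\[
\Phi(X)=\Phi(\E X)+\frac12\int\sgn(t)\Var(t\cdot X)\,\nu(dt).
\]

\subsection{Money and unranked attributes}

Let a risk be \((M,S)\in\R\times\R^k\), and let \(C=\R_+\times\{0\}\). Apply Theorem \ref{thm:main} and put \(m=|a|\nu+\eta_{(1,0)}\). The ACFs on \(L_M\) are exactly
\[
\Phi(M,S)=\Psi(S)+\int\frac1a\log\frac{\E\ee^{aM+s\cdot S}}{\E\ee^{s\cdot S}}\,dm(a,s),
\]
with \(\Psi\) additive and \(m\) a unique compactly supported positive measure on \(\R\times\R^k\). The integrand is extended to \(a=0\) by continuity. Suppose a sure dollar has value one, so that \(m\) is a probability measure, and let \((\bar a,\bar s)\) be its mean. For jointly normal \((M,S)\),
\[
\Phi(M,S)=\Psi(S)+\E M+\frac{\bar a}{2}\Var(M)+\bar s\cdot\Cov(M,S).
\]
Thus the axioms alone imply that covariance with the unranked attributes is priced linearly.

\appendix
\section{Omitted Proofs}\label{app}

\subsection{Proof of Lemma \ref{lem:pair}}

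The function \(c\mapsto\int|t\cdot c|\,d\nu+\|\eta_c\|\) is finite, nonnegative, additive, and positively homogeneous on \(C\). If it were unbounded on the unit ball of \(C\), we could choose \(c_n\in C\) with \(\|c_n\|\le2^{-n}\) and value at least one. Its value at \(\sum_nc_n\) would then be infinite. So, by \eqref{eq:ando}, there is \(k\) with
\[
\int|t\cdot w|\,d\nu+\|\eta_w\|\le k\|w\|\qquad\text{for all }w\in V_0.
\]
On \(B_R\), Jensen's inequality bounds \(\Lambda_X\) and \(\Lambda_{X+W}\) from below. Hence \(|\Lambda_{X+W}(t)-\Lambda_X(t)|\) is at most a constant times \(\E[|t\cdot W|\ee^{R(\|X\|+\|W\|)}]\), and both terms of \(\Delta\) converge absolutely. The remaining assertions follow from the definition, using the linearity of \(\eta\) and the fact that \(s\cdot W=0\) for \(s\in C^\perp\). \qed

\subsection{The ring of ratios}

Fix one of the domains \(L_M(V)\) and \(L^\infty(\R^d)\). Let \(\mathcal S\) be the nonnegative multiples of laws of risks in that domain. A signed measure \(\sigma\in\mathcal S-\mathcal S\) is determined by its Laplace transform \(\sigma(t)=\int\ee^{t\cdot x}\sigma(dx)\), and I identify the two. Thus products are convolutions, \(1=\delta_0\), and \(\sigma(0)\) is total mass. Inequalities between measures are setwise. By tightness, transforms are continuous on each \(B_R\).

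Define the following sets of functions on \(V^*\):
\[
F\coloneqq\{\alpha/\beta\colon\alpha,\beta\in\mathcal S,\ \beta\ne0\},\qquad
A\coloneqq\{f\colon k+f,\,k-f\in F\text{ for some }k>0\}.
\]
The set \(F\) is closed under sums, products, and reciprocals of nonzero elements. The set \(A\) is a real algebra, since
\[
2(k^2\pm fg)=(k+f)(k\pm g)+(k-f)(k\mp g).
\]
Let \(A_+=A\cap F\). Let \(\Omega\) be the set of unital ring homomorphisms \(A\to\R\) that are nonnegative on \(A_+\), with the topology of pointwise convergence. It is a compact Hausdorff space. Each \(t\in V^*\) defines a point of \(\Omega\), and I write \(f(\omega)\) for \(\omega(f)\).

I use the following form of the Archimedean representation theorem (\citealp{Krivine}; see \citealp[Theorem 5.4.4]{Marshall}).

\begin{theorem}\label{thm:krivine}
Let \(A\) be a commutative ring containing \(\Q\). Let \(A_+\subseteq A\) contain \(\Q_+\) and be closed under sums and products. Suppose that each \(f\in A\) has an integer \(k\) with \(k\pm f\in A_+\). If \(\omega(f)>0\) for every unital homomorphism \(\omega\colon A\to\R\) that is nonnegative on \(A_+\), then \(f\in A_+\).
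\end{theorem}

\begin{lemma}\label{lem:ring}
\begin{enumerate}[label=(\roman*),noitemsep]
\item The image of \(A\) is dense in \(C(\Omega)\).
\item If \(f\in A\) is strictly positive on \(\Omega\), then \(f\) and \(1/f\) belong to \(A_+\).
\item Each \(f\in F\) defines a continuous function \(\Omega\to[0,\infty]\), agreeing with the previous one on \(A_+\). These values respect sums, reciprocals, and products other than \(0\cdot\infty\). If \(f\) is finite on \(\Omega\), then \(f\in A\).
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is the Stone--Weierstrass theorem. For (ii), Theorem \ref{thm:krivine} gives \(f-\eps\in F\) for some \(\eps>0\), and then \(1/\eps-1/f=(f-\eps)/(\eps f)\in F\).

For (iii), \(u=f/(1+f)\) and \(1-u\) belong to \(A_+\). Set \(f(\omega)=u(\omega)/(1-u(\omega))\). Passing to \(1/f\) replaces \(u\) by \(1-u\). With \(v=g/(1+g)\), the other rules follow by applying \(\omega\) to
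\[
(1-uv)\frac{f+g}{1+f+g}=u+v-2uv,\qquad\bigl(uv+(1-u)(1-v)\bigr)\frac{fg}{1+fg}=uv.
\]
When \(u(\omega)=v(\omega)=1\), use instead that \((f+g)/(1+f+g)-u\in A_+\). The last assertion is (ii) applied to \(1/(1+f)\).
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Let \(\Phi\) be an ACF on \(L_M(V)\). Up to and including Proposition \ref{prop:general}, \(C\) is an arbitrary closed convex cone.

\begin{lemma}\label{lem:small}
There is an integer \(R\ge1\) such that, for every integer \(n\ge1\), every \(X\), and every \(C\)-valued \(W\),
\[
\log\E\ee^{R(\|X\|+\|W\|)}\le2^{-R}/n\quad\Longrightarrow\quad0\le\Phi(X+W)-\Phi(X)\le1/n.
\]
\end{lemma}

\begin{proof}
Summing \(n\) independent copies reduces the claim to \(n=1\). If no \(R\) works, choose independent pairs \((X_j,W_j)\), with \(W_j\in C\), such that \(\log\E\ee^{j(\|X_j\|+\|W_j\|)}\le2^{-j}\) and \(\Phi(X_j+W_j)-\Phi(X_j)>1\). Then \(\sum_j(\|X_j\|+\|W_j\|)\) has all exponential moments. So \(X=\sum_jX_j\) and \(W=\sum_jW_j\) lie in \(L_M(V)\). Additivity on the first \(k\) terms and monotonicity on the rest give \(\Phi(X+W)-\Phi(X)\ge k\) for every \(k\), which is impossible.
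\end{proof}

Fix this \(R\). For \(\gamma\in\mathcal S\), let \(\|\gamma\|_R=\int\ee^{R\|x\|}\gamma(dx)\), which is submultiplicative. For a law \(\lambda\), let \(\rad\lambda\) be the supremum of \(\|x\|\) over its support.

Extend \(\Phi\) to the group \(G=\{f\in F\colon f(0)=1\}\) by \(\Phi(\alpha/\beta)=\Phi(\alpha)-\Phi(\beta)\) for laws \(\alpha,\beta\). Additivity makes this a well-defined homomorphism. Now let \(\mu_1\st\mu_0\) be laws and \(\rho=\mu_1-\mu_0\). Then
\begin{equation}\label{eq:mono}
f,g\in G\ \text{ and }\ f-g\in F\rho\quad\Longrightarrow\quad\Phi(f)\ge\Phi(g).
\end{equation}
Indeed, over a common denominator the numerators differ by \(\gamma\rho\) with \(\gamma\in\mathcal S\), and \(\gamma\rho\) is nonnegative on closed upper sets.

Fixing a monotone coupling of \(\mu_0\) and \(\mu_1\) also shows the following. For any law \(\lambda\) and \(\gamma\in\mathcal S\), there are \(X\) and a \(C\)-valued \(W\) with
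\begin{equation}\label{eq:mix}
\frac{\lambda+\gamma\mu_1}{\lambda+\gamma\mu_0}=\frac{\Law(X+W)}{\Law(X)},\qquad\E\ee^{R(\|X\|+\|W\|)}\le\ee^{R\rad\lambda}+k\|\gamma\|_R,
\end{equation}
where \(k\) depends only on \(\mu_0,\mu_1\), and \(R\).

\medskip
\noindent\textbf{Step 1: a measure for each improvement.}
Let \(r=\rho/(\mu_0+\mu_1)\). Since \(1\pm r\in F\), we have \(r\in A\) and \(|r|\le1\) on \(\Omega\). Put
\[
H=\{u\in A\colon1+ur>0\text{ on }\Omega\},\qquad\ell(u)=\int_0^1\frac{u\,d\theta}{1+\theta ur}\in C(\Omega).
\]
Thus \(\ell(u)=\log(1+ur)/r\) where \(r\ne0\), and \(\ell(u)=u\) where \(r=0\). For \(u\in H\), Lemma \ref{lem:ring} gives \(1+ur\in G\).

\begin{claim}\label{cl:measure}
There is a finite positive Radon measure \(m\) on \(\Omega\) with \(\Phi(1+ur)=\int\ell(u)\,dm\) for all \(u\in H\).
\end{claim}

\begin{proof}
By Lemma \ref{lem:ring}, \(H\) is a group under \(u\circ v=u+v+uvr\). Both \(\ell\) and \(\varphi(u)\coloneqq\Phi(1+ur)\) are homomorphisms on it. If \(\ell(u)>\ell(v)\) on \(\Omega\), then \(u>v\) on \(\Omega\). Hence \(u-v\in F\), and \(\varphi(u)\ge\varphi(v)\) by \eqref{eq:mono}. Since \(\ell(1/2)\ge1/3\), comparing powers of \(u\) and of \(1/2\) in the group gives
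\[
|\varphi(u)|\le3\varphi(1/2)\|\ell(u)\|_\infty.
\]
The subgroup \(\ell(H)\) is dense in \(C(\Omega)\): to approximate \(h\), approximate \(\int_0^1h\ee^{\theta hr}d\theta\) by an element of \(A\). So \(\varphi=L\circ\ell\) for a continuous additive, hence linear, functional \(L\) on \(C(\Omega)\). It is positive because \(\ell(u)>0\) implies \(\varphi(u)\ge0\). Apply the Riesz representation theorem.
\end{proof}

\noindent\textbf{Step 2: the measure sits on \(B_R\).}
Fix \(\eps_0>0\) with \(2R\eps_0<2^{-R}\).

\begin{claim}\label{cl:null}
Let \(\lambda\) be a law with \(\rad\lambda\le\eps_0\), and let \(\gamma_j\in\mathcal S\) satisfy \(\|\gamma_j\|_R\to0\). Then \(E=\{\omega\colon(\gamma_j/\lambda)(\omega)\to\infty\}\) is \(m\)-null.
\end{claim}

\begin{proof}
Let \(\mu_+=(3\mu_1+\mu_0)/4\) and \(\mu_-=(\mu_1+3\mu_0)/4\). Then \(\mu_+\st\mu_-\) and \(\mu_+/\mu_-=(2+r)/(2-r)\). Fix \(n\). We have \((\mu_+/\mu_-)^n=1+vr\), where
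\[
v=\frac2{2-r}\sum_{i=0}^{n-1}\Bigl(\frac{2+r}{2-r}\Bigr)^i\in H\cap A_+\qquad\text{and}\qquad\ell(v)\ge n.
\]
Pick \(x\in\supp\mu_-\). Conditioning on a small ball around \(x\) gives \(p>0\) and a law \(\lambda_1\) with \(\rad\lambda_1\le\eps_0/n\) and \(\mu_-\ge p\delta_x\lambda_1\). Set
\[
g_j=\frac{\lambda\lambda_1^n+\gamma_j\delta_{-nx}\mu_+^n}{\lambda\lambda_1^n+\gamma_j\delta_{-nx}\mu_-^n}.
\]
Since \(\rad(\lambda\lambda_1^n)\le2\eps_0\), Lemma \ref{lem:small} and \eqref{eq:mix}, applied to \(\mu_+^n\st\mu_-^n\), give \(\Phi(g_j)\le1\) for large \(j\).

On the other hand, \(g_j=1+w_jvr\), where
\[
w_j=\frac{f_j}{1+f_j},\qquad f_j=\frac{\gamma_j\delta_{-nx}\mu_-^n}{\lambda\lambda_1^n}.
\]
As \(0\le w_j\le1\) on \(\Omega\), we have \(w_jv\in H\) and \(\ell(w_jv)\ge0\). As \(f_j-p^n\gamma_j/\lambda\in F\), we have \(w_j\to1\) on \(E\). Claim \ref{cl:measure} and Fatou's lemma give \(n\,m(E)\le1\). Since \(n\) is arbitrary, \(m(E)=0\).
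\end{proof}

If \(\|\mu\|_R<1\), apply the claim with \(\lambda=1\) and \(\gamma_j=\mu^j\). It shows that the open set \(\{\omega\colon\mu(\omega)>1\}\) is null. Rescaling,
\begin{equation}\label{eq:bound}
\mu(\omega)\le\|\mu\|_R\qquad\text{for all }\mu\in\mathcal S,\ \omega\in\supp m.
\end{equation}
For such \(\omega\), the map \(x\mapsto\log\delta_x(\omega)\) is finite, additive, and at most \(R\|x\|\). Hence \(\delta_x(\omega)=\ee^{t_\omega\cdot x}\) for some \(t_\omega\in B_R\), which depends continuously on \(\omega\).

\begin{claim}
For each \(\mu\in\mathcal S\), we have \(\mu(\omega)=\mu(t_\omega)\) for \(m\)-almost every \(\omega\).
\end{claim}

\begin{proof}
Let \(\mu\) be a law, and put \(d_\mu(\omega)=\mu(t_\omega)-\mu(\omega)\) on \(\supp m\). For \(\eps>0\), partition the support of \(\mu\) to write \(\mu=\sum_ip_i\delta_{x_i}\lambda_i\), a countable mixture with \(\rad\lambda_i\le\eps\). By \eqref{eq:bound}, evaluation at \(\omega\) commutes with this sum. Also \(\lambda_i(\omega)\le\ee^{R\eps}\le\ee^{2R\eps}\lambda_i(t_\omega)\). Letting \(\eps\to0\) shows that \(d_\mu\ge0\) for every law \(\mu\). Moreover,
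\[
\int d_\mu\,dm\le\sum_ip_i\ee^{R\|x_i\|}\int d_{\lambda_i}\,dm\le\ee^{R\eps}\|\mu\|_R\sup_i\int d_{\lambda_i}\,dm.
\]

Suppose \(\int d_\mu\,dm>0\). Then there are laws \(\lambda^{(j)}\), \(j\ge1\), with \(\rad\lambda^{(j)}\le2^{-j}\eps_0\) and with \(\int d_{\lambda^{(j)}}\,dm\) bounded away from zero. The integrands are uniformly bounded, so \(\limsup_jd_{\lambda^{(j)}}>0\) on a set of positive measure. On that set \(\liminf_j\lambda^{(j)}(\omega)<1\), while always \(\lambda^{(j)}(\omega)\le\ee^{R2^{-j}\eps_0}\).

The infinite convolution \(\lambda=\prod_j\lambda^{(j)}\) has radius at most \(\eps_0\). By \eqref{eq:bound}, \(\lambda(\omega)\le\ee^{R\eps_0}\prod_{j\le n}\lambda^{(j)}(\omega)\) for every \(n\). So \(\lambda(\omega)=0\) on a set of positive measure. This contradicts Claim \ref{cl:null} with \(\gamma_j=\delta_0/j\).
\end{proof}

It follows that each \(f\in A\) satisfies \(f(\omega)=f(t_\omega)\) almost everywhere. Replace \(m\) by its image under \(\omega\mapsto t_\omega\). Claim \ref{cl:measure} now holds with \(m\) on \(B_R\). Put \(M_\rho\coloneqq(\mu_0+\mu_1)m\), the measure with density \(\mu_0(t)+\mu_1(t)\) with respect to \(m\).

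\medskip
\noindent\textbf{Step 3: the value of the improvement.}
The ratio \(\mu_1/\mu_0\) need not belong to \(A\), so I split off a factor of small value.

\begin{claim}\label{cl:value}
\(\displaystyle\Phi(\mu_1)-\Phi(\mu_0)=\int_{B_R}\int_0^1\frac{d\theta}{\mu_0(t)+\theta\rho(t)}\,M_\rho(dt).\)
\end{claim}

\begin{proof}
Fix \(x_i\in\supp\mu_i\) for \(i=0,1\). Given \(\eps>0\), choose \(p_i>0\) and laws \(\lambda_i\) of radius at most \(\eps\) with \(\mu_i\ge p_i\delta_{x_i}\lambda_i\). Set
\[
\lambda=\lambda_0\lambda_1,\qquad\gamma=\eps(\delta_{-x_0}\lambda_1+\delta_{-x_1}\lambda_0),\qquad g=\frac{\lambda+\gamma\mu_1}{\lambda+\gamma\mu_0}.
\]
For some \(k\), we have \(\lambda\le k\gamma\mu_0\) and \(\lambda\le k\gamma\mu_1\). Now
\[
\frac{\mu_1}{\mu_0g}=\frac{\lambda\mu_1+\gamma\mu_0\mu_1}{\lambda\mu_0+\gamma\mu_0\mu_1}=1+ur,\qquad u=\frac{\lambda(\mu_0+\mu_1)}{\lambda\mu_0+\gamma\mu_0\mu_1}.
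\]
The two inequalities for \(\lambda\) show that \(u\), \(1+ur\), and \(1/(1+ur)\) all lie in \(A_+\). So \(u\in H\), and
\[
\Phi(\mu_1)-\Phi(\mu_0)=\Phi(g)+\int_{B_R}\ell(u)\,dm.
\]
As \(\eps\to0\), Lemma \ref{lem:small} and \eqref{eq:mix} give \(\Phi(g)\to0\). Meanwhile \(u\to(\mu_0+\mu_1)/\mu_0\) uniformly on \(B_R\), where \(\mu_0\) and \(\mu_1\) are bounded above and away from zero. The formula follows.
\end{proof}

\noindent\textbf{Step 4: comparing improvements.}
Take finitely many pairs \(\mu_{1,i}\st\mu_{0,i}\), with corresponding \(\rho_i,r_i,\ell_i,m_i\), and \(M_{\rho_i}\).

\begin{claim}
If \(h_i\in F-F\) and \(\sum_ih_i\rho_i=0\), then \(\sum_ih_iM_{\rho_i}=0\).
\end{claim}

\begin{proof}
First suppose \(u_i\in A\) and \(\sum_iu_ir_i=0\). For small \(\theta>0\), each \(f_i=1+\theta\sum_{j\le i}u_jr_j\) is strictly positive on \(\Omega\). The first of these, \(f_0\), and the last both equal \(1\). Telescoping,
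\[
0=\sum_i\Phi(f_i/f_{i-1})=\sum_i\int\ell_i(\theta u_i/f_{i-1})\,dm_i.
\]
Dividing by \(\theta\) and letting \(\theta\to0\) gives \(\sum_i\int u_i\,dm_i=0\). The same holds with \(vu_i\) in place of \(u_i\), for every \(v\in A\). The algebra \(A\) contains \(\delta_x/(1+\delta_x)\) for all \(x\), so it is dense in \(C(B_R)\). Hence \(\sum_iu_im_i=0\).

In general, write \(h_i(\mu_{0,i}+\mu_{1,i})=g_i-g_i'\) with \(g_i,g_i'\in F\). Apply the above to \(u_i=(g_i-g_i')/\bigl(1+\sum_j(g_j+g_j')\bigr)\in A\).
\end{proof}

In particular, \(M_\rho\) depends only on \(\rho\). It extends linearly to the real span \(\mathcal D\) of all differences \(\mu_1-\mu_0\) with \(\mu_1\st\mu_0\), and
\begin{equation}\label{eq:linear}
M_{\gamma\rho}=\gamma M_\rho,\qquad\rho'M_\rho=\rho M_{\rho'}\qquad(\gamma\in\mathcal S,\ \rho,\rho'\in\mathcal D).
\end{equation}
Here a transform in front of \(M\) acts as a density.

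For \(c\in C\), let \(\rho_c=\delta_c-1\). On the open set \(\{t\in B_R\colon t\cdot c\ne0\}\), define \(\nu=M_{\rho_c}/|\rho_c(t)|\). These open sets cover \(B_R\setminus C^\perp\). Taking total variations in \eqref{eq:linear} shows that the definitions agree on overlaps. So they define a positive Radon measure \(\nu\) on \(B_R\setminus C^\perp\). For the same reason, \(M_\rho=|\rho(t)|\nu\) there whenever \(\rho=\mu_1-\mu_0\) with \(\mu_1\st\mu_0\).

On an open set \(\{t\cdot c>0>t\cdot c'\}\), the two sides of \(\rho_{c'}M_{\rho_c}=\rho_cM_{\rho_{c'}}\) have opposite signs, so both vanish. Thus \(\nu\) is carried by \(T_R\). Also \(\int|t\cdot c|\,d\nu<\infty\), since \(M_{\rho_c}\) is finite. Let \(\eta_\rho\) be the restriction of \(M_\rho\) to \(C^\perp\). Splitting the integral in Claim \ref{cl:value} proves the following.

\begin{proposition}\label{prop:general}
Let \(C\) be any closed convex cone and \(\Phi\) an ACF on \(L_M(V)\). There are \(R\) and \(\nu\) as in a spectral pair, and a linear map \(\rho\mapsto\eta_\rho\) from \(\mathcal D\) to finite signed Radon measures on \(B_R\cap C^\perp\), with \(\eta_{\gamma\rho}=\gamma\eta_\rho\) for \(\gamma\in\mathcal S\). Whenever \(X\st Y\), the measure \(\eta_{\Law(X)-\Law(Y)}\) is positive and
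\begin{equation}\label{eq:general}
\Phi(X)-\Phi(Y)=\int\sgn(t)(\Lambda_X-\Lambda_Y)\,d\nu+\int\ee^{-\Lambda_Y}\,d\eta_{\Law(X)-\Law(Y)}.
\end{equation}
\end{proposition}

\noindent\textbf{Step 5: the tilted expectation.}
Now assume that \(V_0\) is closed. For \(W\in L_M(V_0)\), put \(X'=X-W^-\). Then
\begin{equation}\label{eq:split}
\Law(X+W)-\Law(X)=\bigl[\Law(X'+W^+)-\Law(X')\bigr]-\bigl[\Law(X'+W^-)-\Law(X')\bigr]
\end{equation}
belongs to \(\mathcal D\). Let \(D(X,W)\) be its image under \(\rho\mapsto\eta_\rho\).

For \(C\)-valued \(W\), \eqref{eq:general} gives \(\|D(X,W)\|\le\E\ee^{R\|X\|}\,(\Phi(X+W)-\Phi(X))\). Combining this with Lemma \ref{lem:small}, \eqref{eq:ando}, and \eqref{eq:split}, we obtain for all \(V_0\)-valued \(W_n\) that
\begin{equation}\label{eq:cont}
\E\ee^{z(\|X_n\|+\|W_n\|)}\to1\text{ for every }z>0\quad\Longrightarrow\quad\|D(X_n,W_n)\|\to0.
\end{equation}
Set \(\eta_w=D(0,w)\). This is additive in \(w\), because \(\delta_{w+w'}-1=\delta_{w'}(\delta_w-1)+(\delta_{w'}-1)\) and \(\delta_{w'}=1\) on \(C^\perp\). It is continuous by \eqref{eq:cont}, hence linear and bounded. So \((\nu,\eta)\) is a spectral pair.

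\begin{claim}
For every continuous \(h\) on \(B_R\cap C^\perp\), \(\int h\,dD(X,W)=\E\int h(s)\ee^{s\cdot X}\eta_W(ds)\).
\end{claim}

\begin{proof}
Fix \(\eps>0\). By \eqref{eq:cont}, there is \(\eps'\in(0,\eps)\) such that \(\|D\|\le\eps\) at every pair of risks bounded by \(\eps'\). Choose a partition into events \(E_0,\ldots,E_n\) with \(\Prob(E_0)\le\eps\) such that, for \(i\ge1\), \(\Prob(E_i)>0\) and \(X\) and \(W\) stay within \(\eps'\) of points \(x_i\in V\) and \(w_i\in V_0\) on \(E_i\). Conditionally on such an \(E_i\),
\[
\Law(X+W)-\Law(X)=\Law(X)(\delta_{w_i}-1)+\delta_{x_i+w_i}\bigl[\Law(X-x_i+W-w_i)-\Law(X-x_i)\bigr].
\]
Apply \(\rho\mapsto\eta_\rho\) and sum over the partition. This gives
\[
D(X,W)=D(X\mathbf 1_{E_0},W\mathbf 1_{E_0})+\sum_{i\ge1}\E[\ee^{s\cdot X}\mathbf 1_{E_i}]\,\eta_{w_i}+\text{error},
\]
where the error has norm at most \(\eps\ee^{R\eps}\E\ee^{R\|X\|}\). As \(\eps\to0\), the first term vanishes by \eqref{eq:cont}. The integral of \(h\) against the second converges to the stated expression, because \(w\mapsto\eta_w\) is bounded.
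\end{proof}

Taking \(h=\ee^{-\Lambda_X}\) in \eqref{eq:general} proves \eqref{eq:main} for \(C\)-valued \(W\). The general case follows from \eqref{eq:split} and \eqref{eq:cocycle}.

\medskip
\noindent\textbf{Step 6: uniqueness and the converse.}
Let \(\Pi\) be Poisson with mean one, \(x\in V\), and \(c\in C\). Since \(\Lambda_{\Pi x}(t)=\ee^{t\cdot x}-1\), any pair satisfying \eqref{eq:main} obeys
\begin{equation}\label{eq:poisson}
\Phi(\Pi(x+c))-\Phi(\Pi x)=\int\ee^{t\cdot x}\,\bigl(|\ee^{t\cdot c}-1|\,\nu+\eta_c\bigr)(dt).
\end{equation}
Exponentials span a dense subspace of \(C(B_R)\) for every \(R\). So \(\Phi\) determines the finite Radon measure \(|\ee^{t\cdot c}-1|\nu+\eta_c\) for each \(c\). Hence it determines \(\nu\) and \(\eta\).

Conversely, \eqref{eq:main} implies monotonicity, by Lemma \ref{lem:pair} and Strassen's theorem. Finally, let \(V=V_0\oplus N\). Applying \eqref{eq:main} to \((X_N,X_0)\) gives the stated form, with \(\Psi\) the restriction of \(\Phi\). Any functional of that form is additive and satisfies \eqref{eq:main}, by Lemma \ref{lem:pair}. \qed

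\subsection{Proof of Theorem \ref{thm:cat}}

From now on, \(\mathcal S,F,A\), and \(\Omega\) are built from \(L^\infty(\R^d)\). I begin with three lemmas.

\begin{lemma}\label{lem:polya}
Let \(\beta\) be a compactly supported law on \(\R^d\), and let \(\sigma\) be a signed measure with \(|\sigma|\le k\beta\). Suppose that, for some \(\eps>0\), \(\sigma(t)\ge\eps\beta(t)\) for all \(t\in\R^d\). Then there is a nonzero \(\tau\in\mathcal S\) such that the convolution \(\sigma\tau\) is a positive measure.
\end{lemma}

\begin{proof}
After convolving both measures with the uniform law on a ball, we may assume that the convex hull of \(\supp\beta\) has nonempty interior \(D\). Let \(g=d\sigma/d\beta\) and
\[
I(y)=\sup_t\{t\cdot y-\log\beta(t)\}.
\]
This function is nonnegative, finite on \(D\), and infinite off \(\overline D\). Fix \(n\ge\max\{4,(kd/\eps)^2\}\), and let \(\tau\) have density \(z\mapsto\ee^{-nI(z/n)}\). The density of \(\sigma\tau\) vanishes off \((n+1)\overline D\). So it suffices to check its sign at \(z=(n+1)y\) with \(y\in D\).

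The supremum defining \(I(y)\) is attained at some \(t\). Let \(X\) have law \(\ee^{t\cdot x}\beta(dx)/\beta(t)\). Then \(\E X=y\) and \(\E g(X)=\sigma(t)/\beta(t)\ge\eps\). With \(\xi=X-y\),
\[
I(y+u)=I(y)+t\cdot u+J(u),\qquad J(u)\coloneqq\sup_\theta\{\theta\cdot u-\log\E\ee^{\theta\cdot\xi}\}\ge0.
\]
Since \((z-x)/n=y+(y-x)/n\), the density of \(\sigma\tau\) at \(z\) is a positive multiple of
\begin{equation}\label{eq:density}
\E\bigl[g(X)\ee^{-nJ(-\xi/n)}\bigr]\ge\eps-k\,\E\min\{1,nJ(-\xi/n)\}.
\end{equation}

It remains to bound the last expectation uniformly in \(y\). Let \(p(\theta)=\E|\theta\cdot\xi|\), which is a norm, and let \(p^*\) be its dual. By Auerbach's lemma, there is a basis \(\theta_1,\ldots,\theta_d\) with \(p(\theta_i)=1\) whose coordinate functionals have norm one. Then \(p^*(x)\le\sum_i|\theta_i\cdot x|\), so \(\E p^*(\xi)\le d\).

Suppose \(p^*(u)\le1/2\). Given \(\theta\), let \(E=\{\theta\cdot\xi>0\}\) and \(\varphi=1+2p^*(u)(\mathbf 1_E-\Prob(E))\). This is a probability density, and \(\E[\varphi\log\varphi]\le\Var\varphi\le p^*(u)^2\). The Gibbs variational inequality gives
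\[
\log\E\ee^{\theta\cdot\xi}\ge\E[\varphi\,\theta\cdot\xi]-\E[\varphi\log\varphi]\ge p^*(u)p(\theta)-p^*(u)^2\ge\theta\cdot u-p^*(u)^2.
\]
Hence \(J(u)\le p^*(u)^2\). Treating the cases \(p^*(\xi)\le\sqrt n\) and \(p^*(\xi)>\sqrt n\) separately, we get
\[
\min\{1,nJ(-\xi/n)\}\le p^*(\xi)/\sqrt n.
\]
So the right side of \eqref{eq:density} is at least \(\eps-kd/\sqrt n\ge0\).
\end{proof}

\begin{lemma}\label{lem:dense}
The points of \(\R^d\) are dense in \(\Omega\). Every \(f\in F\) that is bounded on \(\R^d\) belongs to \(A\).
\end{lemma}

\begin{proof}
Let \(f\in A\), and write \(k\pm f=\alpha_\pm/\beta\) with \(\beta\) a law. Then \(\alpha_++\alpha_-=2k\beta\). So \(f=\sigma/\beta\), where \(\sigma=(\alpha_+-\alpha_-)/2\) satisfies \(|\sigma|\le k\beta\). If \(\inf_{\R^d}f>0\), Lemma \ref{lem:polya} gives \(f=\sigma\tau/(\beta\tau)\in F\), and hence \(f\ge0\) on \(\Omega\). If \(\R^d\) were not dense, Urysohn's lemma and Lemma \ref{lem:ring}(i) would produce an \(f\) violating this implication. The second assertion follows from density and Lemma \ref{lem:ring}(iii).
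\end{proof}

\begin{lemma}\label{lem:glue}
Let \(\mathcal M\subseteq A^k\) be an \(A\)-submodule and \(O\subseteq\R^k\) an open convex set. If every \(\omega\) has some \(f\in\mathcal M\) with \(f(\omega)\in O\), then some \(f\in\mathcal M\) has \(f(\Omega)\subseteq O\).
\end{lemma}

\begin{proof}
Cover \(\Omega\) by finitely many open sets \(f_i^{-1}(O)\) with \(f_i\in\mathcal M\), and take a subordinate partition of unity \((h_i)\). Then \(\sum_ih_if_i\) maps \(\Omega\) onto a compact subset of \(O\). Replace each \(h_i\) by a sufficiently close element of \(A\).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cat}]
For \(t\in C^*\), both \(X\mapsto\Lambda_X(t)\) and \(X\mapsto-\Lambda_X(-t)\) are ACFs, so (i) implies (ii). Under (iii), \(\Phi(X)+\Phi(e)/n\ge\Phi(Y)\) for every \(n\) and every ACF, which gives (i).

Assume (ii). Then \(\Lambda_X=\Lambda_Y\) on \(N\), so \(X_N\) and \(Y_N\) have the same law. We may therefore couple the risks so that \(X_N=Y_N\). The case \(V_0=\{0\}\) is then trivial, so assume otherwise. Let \(\mu_1=\Law(X+\eps e)\), \(\mu_0=\Law(Y)\), and
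\[
g=\frac{\mu_1-\mu_0}{\mu_1+\mu_0}=\tanh\frac{\Lambda_{X+\eps e}-\Lambda_Y}{2}\in A.
\]

Write \(t=t_0+s\) with \(t_0\in V_0\) and \(s\in N\). Let \(\varsigma\) be surface measure on the unit sphere of \(V_0\), let \(\upsilon\) be Lebesgue measure on its unit ball, and put \(\phi=\upsilon/\varsigma\). By the divergence theorem,
\[
\psi(t)\coloneqq\frac1{\varsigma(t)}\int u\,\ee^{t\cdot u}\,\varsigma(du)=\phi(t)\,t_0.
\]
The coordinates of \(\psi\) lie in \(A\). Its length is a continuous, strictly increasing function of \(|t_0|\) that vanishes at zero and is at most one. In particular \(\phi\) is bounded, so \(\phi\in A\) by Lemma \ref{lem:dense}.

Let \(\mathcal M\) be the \(A\)-module of pairs \((h,v)\) such that \(h\in A\), \(v\) is \(V_0\)-valued with coordinates in \(A\), and \(hg=\psi\cdot v\). Fix \(\omega\in\Omega\) and a net of points \(t\in\R^d\) converging to it. I show that some \((h,v)\in\mathcal M\) has \(h(\omega)>0\) and \(v(\omega)\in\ri C\).

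\smallskip
\emph{Case 1: \(\psi(\omega)\ne0\).} I first find \(c\in\ri C\) with \(\psi(\omega)\cdot c=g(\omega)\). If \(\psi(\omega)\) takes both signs on \(C\), it takes every real value on \(\ri C\). If \(\psi(\omega)\in C^*\), it takes every positive value on \(\ri C\), so it suffices to show that \(g(\omega)>0\).

Let \(\theta=\psi(\omega)/|\psi(\omega)|\). Along the net, \(t_0/|t_0|\to\theta\) and \(\liminf|t_0|>0\). The point \(|t_0|\theta+s\) lies in \(C^*\), and \(\Lambda_X,\Lambda_Y\) are Lipschitz because the risks are bounded. So (ii) gives
\[
\Lambda_{X+\eps e}(t)-\Lambda_Y(t)\ge|t_0|\bigl(\eps\,\theta\cdot e-o(1)\bigr).
\]
Since \(\theta\cdot e>0\), we get \(g(\omega)>0\). Symmetrically, \(g(\omega)<0\) when \(\psi(\omega)\in-C^*\). Thus \(c\) exists in all cases.

Choose \(c'\in V_0\) with \(\psi(\omega)\cdot c'=1\), and set
\[
h=\psi\cdot c',\qquad v=g\,c'+(\psi\cdot c')c-(\psi\cdot c)c'.
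\]
Then \((h,v)\in\mathcal M\), \(h(\omega)=1\), and \(v(\omega)=c\).

\smallskip
\emph{Case 2: \(\psi(\omega)=0\).} Now \(t_0\to0\) along the net. Let \(W=X+\eps e-Y\), which is \(V_0\)-valued, and set
\[
v(t)=\frac1{\mu_0(t)+\mu_1(t)}\,\E\int_0^1W\,\ee^{t\cdot(Y+\theta W)}\,d\theta.
\]
Then \(g=t_0\cdot v\), so \(\phi g=\psi\cdot v\). Each coordinate of \(v\) is a difference of two elements of \(F\), and these are bounded by convexity of the exponential. So \((\phi,v)\in\mathcal M\) by Lemma \ref{lem:dense}, and \(\phi(\omega)=\phi(0)>0\). As \(t_0\to0\), uniformly in \(s\),
\[
v(t)=\frac\eps2e+\frac{\E[(X-Y)\ee^{s\cdot Y}]}{2\,\E\ee^{s\cdot Y}}+o(1).
\]
For \(q\in C^*\), the function \(a\mapsto\Lambda_X(aq+s)-\Lambda_Y(aq+s)\) vanishes at zero and is nonnegative for \(a>0\). Differentiating at zero gives \(q\cdot\E[(X-Y)\ee^{s\cdot Y}]\ge0\). By the bipolar theorem, this expectation lies in \(C\). Hence \(v(\omega)\in\frac\eps2e+C\subseteq\ri C\).

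\smallskip
Lemma \ref{lem:glue} now gives \((h,v)\in\mathcal M\) with \(h>0\) on \(\Omega\) and \(v(\Omega)\subseteq\ri C\). As \(v(\Omega)\) is compact, there are \(c_1,\ldots,c_k\in C\), spanning \(V_0\), such that each \(v(\omega)\) is a strictly positive combination \(\sum_jx_jc_j\).

Consider the module of \((h',u)\in A\times A^k\) with \(h'v=\sum_ju_jc_j\). Let \(L\) be a linear right inverse of \(x\mapsto\sum_jx_jc_j\). Given \(\omega\) and its coefficients \(x\), the element \((1,\,x+L(v-v(\omega)))\) belongs to this module and is strictly positive at \(\omega\). A second use of Lemma \ref{lem:glue} gives an element \((h',u)\) that is strictly positive on all of \(\Omega\). Therefore
\[
g=\sum_j\frac{u_j}{hh'}\,\psi\cdot c_j,
\]
and the coefficients lie in \(F\) by Lemma \ref{lem:ring}(ii). Clearing denominators, there are a compactly supported law \(\beta\) and \(\alpha_j\in\mathcal S\) with
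\[
\beta(\mu_1-\mu_0)=\sum_j\alpha_j\sigma_j,\qquad\sigma_j(du)=(c_j\cdot u)\,\varsigma(du).
\]
Reflection in the hyperplane orthogonal to \(c_j\) carries the negative part of \(\sigma_j\) onto its positive part. It moves each point by a positive multiple of \(c_j\). So each \(\sigma_j\) is nonnegative on closed upper sets, and the same holds for \(\beta(\mu_1-\mu_0)\). An independent \(Z\) with law \(\beta\) satisfies (iii).
\end{proof}

\subsection{Proof of Theorem \ref{thm:bounded}}\label{app:bounded}

Profiles add across independent risks. If \(X-Y\in C\), then \(X_N=Y_N\) and \(\kappa_X\ge\kappa_Y\). So every functional of the stated forms is an ACF.

Conversely, let \(\Phi\) be an ACF, let \(\Psi\) be its restriction to \(L^\infty(N)\), and put \(\Phi_0(X)=\Phi(X)-\Psi(X_N)\).

\begin{claim}
If \(\kappa_X\ge\kappa_Y\), then \(\Phi_0(X)\ge\Phi_0(Y)\).
\end{claim}

\begin{proof}
Take \(X\) and \(Y\) independent, and let \(X'=X+Y_N\) and \(Y'=Y+X_N\). Then \(\Lambda_{X'}=\Lambda_{Y'}\) on \(N\). Every other point of \(\pm C^*\) has the form \(aq+s\) with \(\pm a>0\), \(q\in Q\), and \(s\in N\). At such a point, \(\Lambda_{X'}-\Lambda_{Y'}=a(\kappa_X-\kappa_Y)(a,q,s)\). Theorem \ref{thm:cat} therefore gives \(\Phi(X')\ge\Phi(Y')\), which is the claim.
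\end{proof}

If \(Q\) is empty, the claim gives \(\Phi_0=0\). Otherwise, \(L(\kappa_X)=\Phi_0(X)\) is well defined, additive, and monotone on the semigroup of profiles. This semigroup contains the constants, since \(\kappa_{ce}=c\). So \(L\) extends to a \(\Q\)-linear functional on the rational span of the profiles, with \(L(f)\le\Phi(e)\sup f\).

The Hahn--Banach theorem over \(\Q\) extends \(L\), with the same bound, to all bounded functions on \(\Theta\). The bound makes the extension positive and continuous, hence real-linear. So it is integration against a finite, positive, finitely additive measure.

Now let \(C\) have an interior point, so that \(N=\{0\}\). As \(a\to+\infty\), \(K_a(q\cdot X)\) increases to the maximum of \(q\cdot x\) over the support of \(X\). This limit is continuous in \(q\), so the convergence is uniform on \(Q\) by Dini's theorem. The same holds at \(-\infty\). Thus profiles extend continuously to \([-\infty,+\infty]\times Q\), and the Riesz representation theorem gives \eqref{eq:old}.

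For uniqueness, let \(\sigma\) be the difference of two measures that represent the same ACF. Take a compactly supported law \(\beta\) and a measure \(0\le\gamma\le\beta\), and put \(f=\gamma/\beta\). The laws
\[
\tfrac12\beta(\delta_e+1)+\tfrac\theta2\gamma(\delta_e-1),\qquad|\theta|<1,
\]
all have the same support. So their profiles do not depend on \(\theta\) at \(a=\pm\infty\). At finite \(a\), the profile exceeds that for \(\theta=0\) by \(a^{-1}\log(1+\theta f(aq)\tanh(a/2))\), interpreted by continuity at \(a=0\). Integrating against \(\sigma\) and differentiating at \(\theta=0\) gives
\[
\int_{\R\times Q}f(aq)\,\frac{\tanh(a/2)}a\,d\sigma(a,q)=0.
\]
These functions \(f\) are bounded, closed under products, include \(1\), and generate the Borel sets of \(\R^d\). By the monotone class theorem, the image of \(a^{-1}\tanh(a/2)\,\sigma\) under \((a,q)\mapsto aq\) is zero. That map sends \(\{a=0\}\) to the origin and is injective elsewhere, with nonzero values. Hence \(\sigma\) vanishes on \(\{0<|a|<\infty\}\).

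Let \(\sigma_{+\infty}\) be the part of \(\sigma\) at \(a=+\infty\). Let \(X\) be uniform on \(x_1,\ldots,x_n\in C\) with probability \(p\), and zero otherwise. Letting \(p\to0\) gives
\[
\int_Q\max_iq\cdot x_i\,d\sigma_{+\infty}=0.
\]
The choice \(n=1\), \(x_1=e\) shows that \(\sigma_{+\infty}(Q)=0\). Subtracting multiples of \(e\) then extends the identity to all \(x_i\in\R^d\). Differences of such maxima form a vector lattice that contains the constants and separates points, so they are dense in \(C(Q)\). Hence \(\sigma_{+\infty}=0\). Using points of \(-C\) does the same at \(a=-\infty\).

Deterministic risks now give \(\int_{\{a=0\}}q\,d\sigma=0\). Conversely, the mass at \(a=0\) enters \eqref{eq:old} only through this integral. \qed

\end{document}
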